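# Conjugate sectors without proper infiniteness or the Borchers property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which superselection sectors of an irreducible Haag dual net have conjugates. No assumption is made on the type or the centre of the local algebras, and the spacetime is any globally hyperbolic spacetime of dimension at least three. This extends Ruzzi's theorem for properly infinite nets on Minkowski space. For DHR sectors with finite statistics, either the Borchers property or punctured Haag duality alone gives conjugates. Two counterexamples show that our criteria are sharp, and one of them answers a question of Ruzzi.

## 1. Introduction

### Known results

Doplicher, Haag and Roberts [DHR] proved that sectors with finite statistics on Minkowski space have conjugates, assuming Haag duality and the Borchers property. This has been extended in two directions.

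*Without the Borchers property.* Ruzzi [R03] studied the category $\mathcal B$ of localized transportable matrix-valued morphisms on four-dimensional Minkowski space. Every object with a conjugate lies in the subcategory $\mathcal B_{\rm fh}$ generated by the homogeneous sectors with finite statistics. The converse holds **if the local algebras are properly infinite** [R03, Theorems 4.1, 4.4]. He left open whether the simpler property of double faithfulness implies homogeneity [R03, after Definition 3.10].

*On curved spacetimes.* Guido, Longo, Roberts and Verch [GLRV] obtained conjugates when the Cauchy surfaces are non-compact, assuming the Borchers property. Building on Roberts [Ro], Ruzzi [R05] treated all globally hyperbolic spacetimes of dimension at least three, assuming **both the Borchers property and punctured Haag duality**. The later extensions to sectors with holonomy [BR] and to abstract simply connected index sets [CRV] retain the Borchers property. The general constructions of sector categories in [BBC, FLPS] assume proper infiniteness.

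### Setting

Let $M$ be a connected globally hyperbolic spacetime of dimension at least three. A *region* is a relatively compact diamond [R05, BR], that is, the domain of dependence of a coordinate ball in a spacelike Cauchy surface. In Minkowski space one may instead use the open double cones.

Put $a'=M\setminus J(\bar a)$. Write $a\perp b$ if $b\subset a'$ and $a'\cap b'\neq\emptyset$. This relation is symmetric, and its second condition is automatic if the Cauchy surfaces are non-compact.

A *net* is an isotone irreducible family of von Neumann algebras $\mathfrak A(a)$ on a separable Hilbert space $H\neq0$, satisfying Haag duality:
$$\mathfrak A(a)=\bigcap_{b\perp a}\mathfrak A(b)'.$$
The next two properties are assumed only where stated.

- *Borchers property:* each $a$ contains a region $b$ such that every nonzero projection of $\mathfrak A(b)$ is equivalent to $1$ in $\mathfrak A(a)$.
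- *Punctured Haag duality:* $\mathfrak A(a)=\bigcap\{\mathfrak A(b)':b\perp a,\ p\in b'\}$ for every $p\in a'$.

A *representation* $\rho$ is a family of unital normal representations of the $\mathfrak A(a)$ on one separable Hilbert space $H_\rho$, compatible with inclusions. The defining representation is $\iota$. The *fields* of $\rho$ in $a$ are
$$X_\rho(a)=\{\psi\in B(H,H_\rho):\ \psi x=\rho(x)\psi\ \text{ for all }x\in\mathfrak A(b),\ b\perp a\}.$$
A countable family in $X_\rho(a)$ is a *frame* if $\sum\psi_i\psi_i^*=1$, and a *coframe* if $\sum\psi_i^*\psi_i=1$. Let $n_a(\rho)$ and $m_a(\rho)$ be the least sizes of a frame and a coframe, with value $\infty$ if there is no finite one.

Thus, on the causal complement of $a$, the representation $\rho$ embeds in $n_a(\rho)$ copies of $\iota$. If a coframe exists, $\iota$ embeds there in $m_a(\rho)$ copies of $\rho$. We use the following terms.

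- $\mathcal C$ is the category of representations having a frame in every region. Its arrows are the intertwiners.
- $\mathcal B$ is the full subcategory where $n_a<\infty$ for all $a$. This is Ruzzi's selection criterion.
- An object is *full* if it has a coframe in every region.
- An object is *DHR* if every $X_\rho(a)$ contains a unitary. By the Schröder–Bernstein theorem this means $n_a=m_a=1$ for all $a$.

Section 2 makes $\mathcal C$ a tensor C\*-category with a symmetry $\varepsilon$. For $\kappa=\pm1$, let $S_n$ act on $\rho^n=\rho^{\boxtimes n}$ with adjacent transpositions acting by $\kappa\varepsilon(\rho,\rho)$. Let $A_n$ be the image of the antisymmetrizer.

We say that $\rho$ has *finite statistics of type $(\kappa,d)$* if $d\geq1$, $A_d\ne0$ and $A_{d+1}=0$. This is para-Bose or para-Fermi statistics of order $d$. We write $\det\rho$ for the range of $A_d$. For irreducible objects, the usual definition by left inverses implies this one [DHR].

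The type is unique unless a power of $\rho$ vanishes, because a large Young diagram has a long row or a long column. If a power vanishes, neither $\rho$ nor $\det\rho$ is full, whichever type is used.

### New results

An object has a conjugate exactly when it is a finite sum of irreducibles with conjugates [LR]. It therefore suffices to treat irreducibles.

**Theorem A.** *Let $\mathfrak A$ be any net and let $\rho\in\mathcal C$ be irreducible.*

1. *$\rho$ has a conjugate $\bar\rho$ in $\mathcal C$ if and only if it has finite statistics and $\det\rho$ is full. In that case, with $d$ the order,*
$$n_a(\bar\rho)\le n_a(\rho)^{d-1}\,m_a(\det\rho),\qquad m_a(\det\rho)\le n_a(\bar\rho)^d .$$
2. *If $\rho\in\mathcal B$, it has a conjugate in $\mathcal B$ if and only if it has finite statistics and $m_a(\det\rho)<\infty$ for every $a$.*

For properly infinite nets $\mathcal C=\mathcal B$, and on Minkowski space part 1 then reduces to Ruzzi's theorem (Section 4).

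**Corollary B.** *Suppose the Borchers property holds, or that all local algebras are factors, of any type. Then every irreducible $\rho$ with finite statistics has a conjugate, which lies in $\mathcal B$ if $\rho$ does. Under the Borchers property, $\bar\rho$ is DHR if $\rho$ is.*

**Theorem C.** *Suppose punctured Haag duality holds. An irreducible $\rho\in\mathcal C$ has a conjugate if and only if it has finite statistics and $\rho$ itself is full. If moreover $m_a(\rho)\le m$ for all $a$, then $n_a(\bar\rho)\le md^2$ for all $a$.*

*In particular, every irreducible DHR object with finite statistics has a conjugate in $\mathcal B$.*

**Theorem D.** *There are nets on the double cones of four-dimensional Minkowski space, satisfying the standing assumptions of [R03], with the following properties.*

1. *In the first, an irreducible object of $\mathcal B_{\rm fh}$ has no conjugate in $\mathcal B$.*
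2. *In the second, all local algebras are properly infinite, and an irreducible DHR object of type $(+,2)$ has no conjugate, even in $\mathcal C$. This object is doubly faithful but not homogeneous.*

By the first example, the two parts of Theorem A are really different. The second answers Ruzzi's question negatively. It also shows that, although either hypothesis of [R05] can be dropped, they cannot both be dropped.

We do not treat the sectors with holonomy of [BR]. The examples are not Poincaré covariant, and [R03] assumes no covariance.

## 2. The tensor structure

Call a set of regions *connected* if any two members are joined by a zigzag of inclusions within it.

**Lemma 2.1.**

- **(G1)** *The set of all regions, and each $a^\perp=\{b:b\perp a\}$, is nonempty and connected.*
- **(G2)** *If $a\perp b$, there is $c\perp a,b$. Every region contains a pair $a\perp b$.*
- **(G3)** *Let Hilbert spaces $H_a$ be given, with compatible unitaries $H_a\to H_b$ for $a\subset b$. If the holonomy of closed zigzags is trivial in some $c^\perp$, it is always trivial.*

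*Proof.* The regions form a base of connected open sets, and $a'$ is nonempty, open and connected [R05]. Every sufficiently small region around a point of $a'$ belongs to $a^\perp$. This gives (G1) and (G2).

The data in (G3) define a flat bundle on $M$, trivialized over each region. Let $c$ have base $B$ in the Cauchy surface $\Sigma$. Since $M\cong\mathbb R\times\Sigma$ and $\dim\Sigma\ge2$, every loop is homotopic to one in $\Sigma\setminus\bar B\subset c'$. Such a loop is covered by a closed zigzag in $c^\perp$. ∎

The spaces $X_\rho(a)$ increase with $a$. They are weakly closed right $\mathfrak A(a)$-modules and contain the polar parts of their elements. Haag duality gives $X_\rho(a)^*X_\rho(a)\subset\mathfrak A(a)$.

Taking maximal orthogonal families of partial isometries shows two things. A frame exists exactly when $X_\rho(a)H$ is total. A coframe exists exactly when the fields in $a$ have no common kernel. In particular, $\mathcal C$ has subobjects and direct sums.

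For $\rho\in\mathcal C$ and $a\perp b$, the algebras $\rho(\mathfrak A(a))$ and $\rho(\mathfrak A(b))$ commute: test on $X_\rho(c)H$ with $c\perp a,b$. Hence $\rho(\mathfrak A(a))X_\rho(a)\subset X_\rho(a)$.

The following is Connes fusion, in the form used for nets in [Gui, FLPS]. We include the construction because our hypotheses differ. Regions are suppressed in the notation $\rho(x)$ and $L(\psi)$; enlarging them changes nothing.

**Proposition 2.2.** *The category $\mathcal C$ is a symmetric tensor C\*-category. For $\psi\in X_\rho(a)$ there are operators $L(\psi):H_\sigma\to H_{\rho\boxtimes\sigma}$ such that*
$$L(\psi)^*L(\psi')=\sigma(\psi^*\psi'),\qquad \sum_i L(\psi_i)L(\psi_i)^*=1\ \text{ for a frame }(\psi_i),\tag{1}$$
$$(\rho\boxtimes\sigma)(x)L(\psi)=L(\rho(x)\psi)\qquad(x\in\mathfrak A(a)),\tag{2}$$
$$(\rho\boxtimes\sigma)(x)L(\psi)=L(\psi)\sigma(x)\qquad(x\in\mathfrak A(b),\ b\perp a),\tag{3}$$
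$$\varepsilon(\rho,\sigma)L(\psi)\chi=L(\chi)\psi\qquad(\chi\in X_\sigma(b),\ b\perp a).\tag{4}$$
*Irreducibility of the net is not needed.*

*Proof.* Let $H_a$ be the separated completion of $X_\rho(a)\odot H_\sigma$ for
$$\langle\psi\otimes\xi,\psi'\otimes\xi'\rangle=\langle\xi,\sigma(\psi^*\psi')\xi'\rangle .$$
For $a\subset b$ the natural isometry $H_a\to H_b$ is onto. Indeed, for a frame in $a$, normality gives $\psi\otimes\xi=\sum\psi_i\otimes\sigma(\psi_i^*\psi)\xi$. Define $H^c$ in the same way from $X_\sigma(c)\odot H_\rho$.

For $a\perp c$ the formula
$$\psi\otimes\chi\xi\longmapsto\chi\otimes\psi\xi\qquad(\psi\in X_\rho(a),\ \chi\in X_\sigma(c),\ \xi\in H)$$
defines a unitary $H_a\to H^c$, since both inner products equal $\langle\xi,\psi^*\psi'\chi^*\chi'\xi'\rangle$. These unitaries respect inclusions. So the system $(H_a)$ has trivial holonomy on $c^\perp$, and hence everywhere by (G3).

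Identify all the $H_a$ with one space $H_{\rho\boxtimes\sigma}$ and put $L(\psi)\xi=\psi\otimes\xi$. Then (1) holds. By (G1), the unitaries above all become one unitary $\varepsilon$, which satisfies (4).

Formula (2) defines compatible normal representations. In terms of a frame, $x$ acts by the matrix $[\sigma(\psi_i^*\rho(x)\psi_j)]$.

To prove (3), choose $c\perp a,b$. For $\chi\in X_\sigma(c)$ put $L'(\chi)=\varepsilon^*L(\chi)$. Testing on $X_\rho(b)H$ with (2) and (4) gives
$$(\rho\boxtimes\sigma)(x)L'(\chi)=L'(\chi)\rho(x)\qquad(x\in\mathfrak A(b)).$$
For $\psi\in X_\rho(a)$ it follows that
$$(\rho\boxtimes\sigma)(x)L(\psi)\chi=L'(\chi)\rho(x)\psi=L'(\chi)\psi x=L(\psi)\sigma(x)\chi .$$
This proves (3).

Write $\psi\cdot\chi=L(\psi)\chi$. By (1) and (3), the products of two frames in $a$ form a frame in $a$, so $\rho\boxtimes\sigma\in\mathcal C$. Using (3) and (4) with three mutually disjoint regions shows that $\varepsilon$ is an intertwiner.

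Define the product of arrows by $(S\otimes T)L(\psi)=L(S\psi)T$. Define the associator by $L(\psi\cdot\chi)\xi\mapsto L(\psi)L(\chi)\xi$, with both fields in one region. Define the unit maps by $L(x)\xi\mapsto\sigma(x)\xi$ and $L(\psi)\xi\mapsto\psi\xi$. By (1) and (2) the last three maps are unitary intertwiners, and by (G1) they do not depend on the region.

The pentagon and triangle identities hold on products of fields in one region, and these have total range. Naturality and involutivity of $\varepsilon$ follow from (4). For the hexagon, take $a\perp c$ inside one region, with $\psi,\chi$ in $a$ and $\eta$ in $c$. Both sides send $\psi\cdot\chi\cdot\eta$ to $\eta\cdot\psi\cdot\chi$. ∎

We suppress associators from now on. Products of coframes are coframes. Also $n_a$ is submultiplicative and does not increase on passing to subobjects. So $\mathcal B$ is a tensor subcategory.

## 3. Full simple objects are invertible

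The link between ordinary Bose or Fermi statistics, duality in a sector, and invertibility goes back to [DHR]. The proof below uses neither unitary charge transporters nor a limit at spacelike infinity.

**Proposition 3.1.** *Let $\gamma\in\mathcal C$ be full, with $\varepsilon(\gamma,\gamma)=\theta 1$ and $\theta=\pm1$. There are $\bar\gamma\in\mathcal C$ and a unitary $W:\iota\to\gamma\boxtimes\bar\gamma$. Moreover $n_a(\bar\gamma)\le m_a(\gamma)$.*

*Proof.* Write $X=X_\gamma$.

*Step 1: $X(a)X(a)^*$ commutes with $X(b)X(b)^*$ when $a\perp b$.*

Let $\psi,\chi\in X(a)$ and $\eta\in X(b)$. By (4), $L(\psi)\eta=\theta L(\eta)\psi$. Hence
$$L(\chi)^*L(\eta)\psi=\theta\gamma(\chi^*\psi)\eta=\theta\eta\chi^*\psi .$$
As $X(a)H$ is total, $L(\chi)^*L(\eta)=\theta\eta\chi^*$. Put $T=\psi\chi^*$ and $\tilde T=L(\psi)L(\chi)^*$. The two exchange relations give
$$\tilde TL(\eta)=L(\eta)T,\qquad \tilde T^*L(\eta)=L(\eta)T^*.\tag{5}$$

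For $\eta,\eta'\in X(b)$ put $S=\eta\eta'^*$ and $\tilde S=L(\eta)L(\eta')^*$. By (5),
$$\tilde T\tilde S=L(\eta)TL(\eta')^*=\tilde S\tilde T .$$
Choose $c\perp a,b$ and a coframe $(\zeta_i)$ in $c$. Applying (5) to the pairs $(a,c)$ and $(b,c)$ gives
$$L(\zeta_i)[T,S]=[\tilde T,\tilde S]L(\zeta_i)=0 .$$
Since $\sum L(\zeta_i)^*L(\zeta_i)=1$, we get $[T,S]=0$.

*Step 2: $X(a)X(a)^*\subset\gamma(\mathfrak A(a))$.*

Keep $T=\psi\chi^*$. For $b\perp a$, take a coframe $(\eta_i)$ in $b$ and put $y_b=\sum\eta_i^*T\eta_i\in B(H)$. By Step 1,
$$T\eta=\sum_iT\eta\eta_i^*\eta_i=\eta y_b\qquad(\eta\in X(b)).$$
By fullness this equation determines $y_b$. So $y_b$ is unchanged under inclusions in $a^\perp$, and by (G1) it is a single operator $y$.

Given $e\perp a$, choose $b\perp a,e$. The formula for $y_b$ shows that $y$ commutes with $\mathfrak A(e)$. Thus $y\in\mathfrak A(a)$ by Haag duality. Now $T\eta=\eta y=\gamma(y)\eta$ for all $\eta\in X(b)$, so $T=\gamma(y)$.

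*Step 3: change the reference representation.*

If $Z$ commutes with $\gamma(\mathfrak A(b))$ for all $b\perp a$, then $ZX(a)\subset X(a)$. For a frame in $a$, Step 2 gives
$$Z=\sum_i(Z\psi_i)\psi_i^*\in\gamma(\mathfrak A(a)).$$
So the family $\mathfrak D(a)=\gamma(\mathfrak A(a))$ satisfies Haag duality on $H_\gamma$.

If $x\in\mathfrak A(a)$ and $\gamma(x)=0$, then $X(b)x=0$ for $b\perp a$, so $x=0$. The inverses therefore form a representation $\beta$ of $\mathfrak D$ on $H$. Its fields in $a$ are $X(a)^*$, and the adjoint of a coframe for $\gamma$ is a frame for $\beta$.

Apply Proposition 2.2 to $\mathfrak D$, and denote its creation operators by $L_{\mathfrak D}$. Put
$$\bar\gamma=(\beta\boxtimes_{\mathfrak D}\beta)\circ\gamma .$$
For $\chi,\psi\in X(a)$, the operators $L_{\mathfrak D}(\chi^*)$ belong to $X_{\bar\gamma}(a)$ by (3). Their ranges are total by (1), so $\bar\gamma\in\mathcal C$. Define a map $H_{\gamma\boxtimes\bar\gamma}\to H$ by
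$$L(\psi)L_{\mathfrak D}(\chi^*)\xi\longmapsto\beta(\psi\chi^*)\xi .$$
By (1) and (2), the inner products on both sides are $\langle\xi,\beta(\chi\psi^*\psi'\chi'^*)\xi'\rangle$. The map is onto because frames exist. It is independent of $a$ by (G1), and it intertwines by (2). Its adjoint is $W$.

Finally, if $(\eta_i)$ is a coframe for $\gamma$ in $a$, then $(L(\eta_i)^*W)$ is a frame for $\bar\gamma$ in $a$. ∎

## 4. Proofs of Theorem A and Corollary B

A conjugate of $\rho$ is an object $\bar\rho$ with arrows $R:\iota\to\bar\rho\boxtimes\rho$ and $\bar R:\iota\to\rho\boxtimes\bar\rho$ satisfying
$$(\bar R^*\otimes1)(1\otimes R)=1_\rho,\qquad(R^*\otimes1)(1\otimes\bar R)=1_{\bar\rho}.$$
We use the following standard facts about symmetric tensor C\*-categories with subobjects, direct sums and irreducible unit [DR, §2; LR].

- Conjugates are unique up to equivalence, and are compatible with sums, products and subobjects.
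- If $\rho$ is irreducible and has a conjugate, then $\bar\rho$ is irreducible and $\rho$ has finite statistics of some type $(\kappa,d)$. One can normalize $R^*R=\bar R^*\bar R=d$.

**Necessity in Theorem A(1).** Let $\sigma\neq0$ have a conjugate, and take an isometry $R:\iota\to\bar\sigma\boxtimes\sigma$. If $(\psi_i)$ is a frame for $\bar\sigma$ in $a$, then $(L(\psi_i)^*R)$ is a coframe for $\sigma$, by (1) and (3). Thus $\sigma$ is full and $m_a(\sigma)\le n_a(\bar\sigma)$.

Apply this to $\det\rho$, whose conjugate is a subobject of $\bar\rho^{\,d}$. This gives fullness and the second inequality.

**Sufficiency.** The reduction to the determinant is due to [DHR]; see [Co] for a general algebraic version. We give an argument without left inverses.

Let $\gamma=\det\rho$, with inclusion $v:\gamma\to\rho^d$. By Schur–Weyl duality, the kernel of $\mathbb CS_n$ acting on $(\mathbb C^d)^{\otimes n}$ is generated, for $n>d$, by the antisymmetrizer on $d+1$ letters. Since $A_{d+1}=0$, every identity in $\mathbb CS_n$ valid on $(\mathbb C^d)^{\otimes n}$ holds on $\rho^n$. We need two.

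First, exchanging the factors of $\Lambda^d\mathbb C^d\otimes\Lambda^d\mathbb C^d$ is the identity. Hence $\varepsilon(\gamma,\gamma)=\kappa^d1$, and Proposition 3.1 provides $\bar\gamma$ and $W$.

Second, $P=A_d\otimes1$ and $Q=1\otimes A_d$ satisfy $PQP=d^{-2}P$ and $QPQ=d^{-2}Q$. Hence
$$u=d\,(1_\rho\otimes v^*)(v\otimes1_\rho):\gamma\boxtimes\rho\to\rho\boxtimes\gamma$$
is unitary.

Put $\tau=\rho^{d-1}\boxtimes\bar\gamma$ and define
$$f=(v\otimes1)W:\iota\to\rho\boxtimes\tau,\qquad e=W^*(v^*\otimes1)\bigl(1_{\rho^{d-1}}\otimes\varepsilon(\bar\gamma,\rho)\bigr):\tau\boxtimes\rho\to\iota .$$
Then
$$(1\otimes e)(f\otimes1)=d^{-1}(1\otimes W^*)(u\otimes1)\bigl(1\otimes\varepsilon(\bar\gamma,\rho)\bigr)(W\otimes1).$$
This is invertible, and so is a nonzero scalar. Rescale $e$ to make it $1_\rho$.

It follows that $E=(e\otimes1)(1\otimes f)$ is an idempotent on $\tau$, with $(1\otimes E)f=f$ and $e(E\otimes1)=e$. Let $\bar\rho$ be its range. Then $f$ and the adjoint of the restriction of $e$ solve both conjugate equations.

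Since $\bar\rho\subset\tau$, the first inequality follows from Proposition 3.1. Part 2 follows from part 1 and the two inequalities. ∎

If $\mathfrak A(a)$ is properly infinite, then $n_a(\sigma)\le1$ for every $\sigma\in\mathcal C$. Indeed, take a frame $(\psi_i)$ and isometries $s_i\in\mathfrak A(a)$ with orthogonal ranges. Then $\sum\psi_is_i^*$ is a one-element frame.

**Proof of Corollary B.** Each $X_\sigma(b)$ with $\sigma\ne0$ contains a nonzero partial isometry $\eta$.

Under the Borchers property, choose $b\subset a$ as in its definition and an isometry $s\in\mathfrak A(a)$ with $ss^*=\eta^*\eta$. Then $\eta s$ is an isometry. So $m_a(\sigma)=1$ for every nonzero $\sigma$, and Theorem A gives all the claims.

If the local algebras are factors, take $b=a$. The unit is an orthogonal sum of projections subequivalent to $\eta^*\eta$, so $\sigma$ is full and $\bar\rho$ exists. For a finite factor finitely many projections suffice, so $m_a(\det\rho)<\infty$. For an infinite factor $n_a(\bar\rho)\le1$. In both cases $n_a(\bar\rho)<\infty$ when $\rho\in\mathcal B$. ∎

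**Comparison with [R03].** On Minkowski space, a finite frame turns $\rho$ into the localized morphism $x\mapsto[\psi_i^*\rho(x)\psi_j]$. Every object of Ruzzi's category arises this way. Product frames give composition, in the opposite order. By (4), the symmetry is the flip for spacelike separated morphisms, which determines it [R03, Theorem 3.5]. So our $\mathcal B$ is equivalent to his category.

Double faithfulness means that the normal extension of $\rho$ to each $\mathfrak A(a)'$ is faithful. Its kernel consists of the $x$ with $X_\rho(a)x=0$, and the projection onto the common kernel of $X_\rho(a)$ belongs to $\mathfrak A(a)'$. So double faithfulness is fullness.

An irreducible $\rho\in\mathcal B$ with finite statistics and full determinant therefore belongs to $\mathcal B_{\rm fh}$ [R03, Definition 3.18]. Conversely, an irreducible object of $\mathcal B_{\rm fh}$ has nonzero statistics parameter, and its determinant is homogeneous, hence doubly faithful [R03, Propositions 3.16, 3.20]. Thus the condition in Theorem A(1) is Ruzzi's condition.

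## 5. Proof of Theorem C

Assume punctured Haag duality.

**Lemma 5.1.** *Let $\sigma,\tau\in\mathcal C$ and $p\in M$. If $T:H_\sigma\to H_\tau$ intertwines $\mathfrak A(c)$ whenever $p\in c'$, then $T$ is an arrow.*

*Proof.* Passing to a direct sum, assume $\sigma=\tau$. Let $p\in b'$. For $\psi,\chi\in X_\sigma(b)$, punctured Haag duality gives $\psi^*T\chi\in\mathfrak A(b)$. Expanding in a frame shows $TX_\sigma(b)\subset X_\sigma(b)$. So $T$ commutes with $\sigma(\mathfrak A(c))$ for every $c\perp b$.

Let $q$ be causally disjoint from $p$, and let $q\in c'$. A small region $b$ around $q$ satisfies $b\perp c$ and $p\in b'$. Hence the hypothesis also holds at $q$.

The equivalence relation on points generated by causal disjointness has open classes, and $M$ is connected. So the hypothesis holds at every point. Every $c'$ is nonempty, which finishes the proof. ∎

Necessity in Theorem C was proved in Section 4. Conversely, let $\rho$ be irreducible, full and of type $(\kappa,d)$. Fix a region $a$. Following the idea of [Ro, R05], we construct a left inverse by moving the charge to a point.

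Choose regions $b_k\subset a$ shrinking to a point $p$, and coframes $(\eta_{ki})_i$ for $\rho$ in $b_k$. For an arrow $T:\rho\boxtimes\sigma\to\rho\boxtimes\tau$, put
$$\Phi_k(T)=\sum_iL(\eta_{ki})^*TL(\eta_{ki}),\qquad\Phi(T)=\lim_{k\to\omega}\Phi_k(T).$$
Here $\|\Phi_k(T)\|\le\|T\|$, and the limit is ultraweak along a fixed free ultrafilter. By (3) and Lemma 5.1, $\Phi(T)$ is an arrow $\sigma\to\tau$. Moreover
$$\Phi(1)=1,\qquad\Phi\bigl((1\otimes S)T(1\otimes S')\bigr)=S\Phi(T)S',\qquad\Phi(T\otimes1_\pi)=\Phi(T)\otimes1_\pi .\tag{6}$$
The first two identities are immediate. For the third, take $\psi\in X_\tau(a)$ and $\chi\in X_\sigma(a)$. Then (1) gives
$$L(\psi)^*\Phi_k(T\otimes1_\pi)L(\chi)=\pi(\psi^*\Phi_k(T)\chi),$$
and normality of $\pi$ on $\mathfrak A(a)$ allows us to pass to the limit.

**The determinant is full.** By irreducibility, $\kappa\Phi(\varepsilon(\rho,\rho))$ is a scalar $\lambda$. Apply $\Phi$ to the group algebra identity
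$$(n+1)A_{n+1}=1\otimes A_n-n(1\otimes A_n)(\kappa\varepsilon(\rho,\rho)\otimes1)(1\otimes A_n).$$
With $A_0=1_\iota$, we obtain
$$\Phi(A_{n+1})=\frac{1-n\lambda}{n+1}A_n\qquad(n\ge0).\tag{7}$$
Taking $n=d$ gives $\lambda=1/d$. So the coefficient in (7) is nonzero for $n<d$.

Let $z$ be the projection onto the common kernel of $X_{\det\rho}(a)$. We claim that $A_nX_{\rho^n}(a)z=0$ for $0\le n\le d$. This holds for $n=d$.

Suppose it holds for $n+1$, and let $\psi\in X_{\rho^n}(a)$. Then $A_{n+1}L(\eta_{ki})\psi z=0$ for all $k,i$. Hence $\Phi(A_{n+1})\psi z=0$, and (7) gives the claim for $n$.

At $n=0$ the claim says $z=0$. Since $a$ was arbitrary, $\det\rho$ is full, and Theorem A gives a conjugate.

**The multiplicity bound.** Choose the coframes with at most $m$ elements, and normalize $R^*R=\bar R^*\bar R=d$. The arrow $\Phi(\bar R\bar R^*)$ is a scalar. By (6) and the conjugate equations,
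$$R^*\bigl(\Phi(\bar R\bar R^*)\otimes1\bigr)R=\Phi(1)=1,$$
so this scalar is $1/d$. Also
$$\Phi_k(\bar R\bar R^*)=\sum_i\xi_{ki}\xi_{ki}^*,\qquad\xi_{ki}=L(\eta_{ki})^*\bar R\in X_{\bar\rho}(a),\qquad\|\xi_{ki}\|^2\le d .$$

Let $(\psi_j)$ be a frame for $\bar\rho$ in $a$, and $t$ a normal tracial state of $\mathfrak A(a)$. Then
$$\sum_jt\bigl(\psi_j^*\Phi_k(\bar R\bar R^*)\psi_j\bigr)=\sum_it(\xi_{ki}^*\xi_{ki})\le md .$$
Passing to the limit in finite partial sums gives $\sum_jt(\psi_j^*\psi_j)\le md^2$.

Consider the projection $E=[\psi_j^*\psi_l]\in\mathfrak A(a)\bar\otimes B(\ell^2)$. We have shown $(t\otimes\operatorname{Tr})(E)\le md^2$ for all such $t$. By comparison of projections, $E\precsim1\otimes1_{md^2}$ over the finite summand of $\mathfrak A(a)$. Over the properly infinite summand this holds automatically. Hence $n_a(\bar\rho)\le md^2$. ∎

## 6. Proof of Theorem D

We place quantum systems on vertical lines in $\mathbb R\times\mathbb R^3$ and take gauge invariants, as in [DHR69].

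### 6.1 A family of nets

A double cone $a$ is the domain of dependence of a ball in a spacelike hyperplane. Its projection $S_a\subset\mathbb R^3$ equals the projection of that ball, an open ellipsoid. Call the projections of balls in this hyperplane *$a$-balls*. If $a\perp b$, then $S_a\cap S_b=\emptyset$. Every $a$-ball disjoint from $S_a$ is $S_b$ for some $b\perp a$.

Say that $a$ *owns* $s\in\mathbb R^3$ if $s+(t^3,t^4,t^5)\in S_a$ for all small $t>0$. Interior points are owned. Whether a boundary point is owned depends only on the inner tangent half-space, because curvature contributes $O(t^6)$. So exactly one of two externally tangent ellipsoids owns their point of contact.

Ownership is isotone, and spacelike separated regions own disjoint sets. An open half-space is exhausted by the $a$-balls tangent to its boundary at a given point. Consequently:

**(P)** If $a$ does not own $s$, there is an open half-space $\Pi$ disjoint from $S_a$ such that, for every $r\in\Pi$, some $b\perp a$ owns $s$ and has $r\in S_b$.

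Let $D$ be the open unit ball. If $D\cap S_a=\emptyset$, the same statement holds with "owns $s$" replaced by "$S_b\supset D$". To see this, use a separating plane tangent to $D$.

Fix a compact Lie group $G$. A *block* is a separable Hilbert space $h$ with a unitary representation of $G$, an invariant unit vector, and $G$-stable algebras $F_h(a)$ of one of the following kinds.

- *A site at $s$.* Here $F_h(a)=B(h)$ if $a$ owns $s$, and $F_h(a)=\mathbb C$ otherwise.
- *A pair at $(s,s')$.* Here $h=L^2(\mathcal R)$ for the hyperfinite II$_1$ factor $\mathcal R$, with the trace vector. The algebra $F_h(a)$ is generated by $\mathcal R$ if $a$ owns $s$, and by $\mathcal R'$ if $a$ owns $s'$.
- *The extended block.* Here $h=L^2(S^3)$, with the constant vector. The algebra $F_h(a)$ is $\mathbb C$ if $S_a\cap D=\emptyset$, is $B(h)$ if $S_a\supset D$, and is $L^\infty(S^3)$ otherwise.

A *rotor* is a site with $h=L^2(G)$, the left regular representation and the constant vector. Take countably many blocks, including a rotor at each point of $\mathbb Q^3\setminus\bar D$. A region $a$ owns a rotor exactly when $S_a\not\subset D$.

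Form the infinite tensor product $\mathcal H$ along the invariant vectors. It carries the product representation $U$, the action $\alpha=\operatorname{Ad}U$, and the algebras $F(a)=\bigotimes_hF_h(a)$. The commutation theorem for tensor products gives $F(a)'=\bigotimes_hF_h(a)'$.

We have $F_h(b)\subset F_h(a)'$ for $b\perp a$. By (P), $F_h(a)'$ is generated by those $F_h(b)$ for which $b\perp a$ and $S_b$ contains a rotor. For the extended block in its third case, apply (P) to a point of $D\setminus\bar S_a$.

**Lemma 6.1.** *The algebra $\mathcal N=\bigvee_{b\perp a}F(b)^G$ equals $(F(a)')^G$.*

*Proof.* One inclusion is clear. For the other, call a rotor *exterior* if it lies outside $\bar S_a$, and write $g_r\in G$ for its position variable.

Each exterior rotor lies in an open half-space disjoint from $S_a$. Two rotors in such a half-space are owned by a common $b\perp a$. Two such half-spaces share a rotor unless their normals are opposite, in which case we pass through a third. Multiplying along a chain shows that every matrix coefficient of $g_r^{-1}g_{r'}$ belongs to $\mathcal N$, for all exterior $r,r'$.

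For an operator $x$ acting on blocks other than $r$, let $\delta_r(x)$ be the decomposable operator $g_r\mapsto\alpha_{g_r}(x)$. The map $\delta_r$ is a homomorphism into the invariant operators, and it fixes invariant $x$.

Let $x\in F_h(b)$ be $G$-finite, where $b\perp a$ and $S_b$ contains a rotor. Then $S_b$ contains an exterior rotor $r\neq h$, and $\delta_r(F_h(b))\subset F(b)^G$. Write $\alpha_g(x)=\sum_jf_j(g)x_j$, a finite sum with matrix coefficients $f_j$ and $x_j\in F_h(b)$. For every exterior $r'\neq h$,
$$\delta_{r'}(x)=\sum_jf_j(g_r^{-1}g_{r'})\,\delta_r(x_j)\in\mathcal N .$$

Products $y=y_1\cdots y_n$ of such elements span an ultraweakly dense subspace of $F(a)'$. Choose an exterior rotor $r$ different from the blocks involved. Then
$$\int\alpha_g(y)\,dg=\int\delta_r(\alpha_g(y_1))\cdots\delta_r(\alpha_g(y_n))\,dg\in\mathcal N .$$
Averaging is normal, so the lemma follows. ∎

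Put $H=\mathcal H^G$ and $\mathfrak A(a)=F(a)^G|_H$. For a rotor $r$, the vectors $f(g_r)\xi$ with $\xi\in H$ are total in $\mathcal H$. Choosing $r$ exterior shows that restriction to $H$ is faithful on $F(a)^G$. The rotors also make $H$ infinite-dimensional.

For a finite-dimensional unitary representation $V$ of $G$, let $\pi_V$ be the representation $x\mapsto x\otimes1$ on $(\mathcal H\otimes V)^G$. Let $Y_V(a)$ consist of the equivariant operators $\mathcal H\to\mathcal H\otimes V$ with components in $F(a)$. A rotor owned by $a$ and a unit vector $v\in V$ give an isometry in $Y_V(a)$, namely $\xi\mapsto\xi\otimes g_rv$. Using an exterior rotor, we see that $\pi_V$ is faithful on every local algebra when $V\neq0$.

**Lemma 6.2.**

1. *$\mathfrak A$ is a net, and $X_{\pi_V}(a)=Y_V(a)|_H$.*
2. *If $V$ is irreducible, so is $\pi_V$.*
3. *Suppose every $Y_V(a)$ contains a finite family with $\sum\psi_i\psi_i^*=1$. Then $\pi_V\in\mathcal B$ has type $(+,\dim V)$, and $\det\pi_V=\pi_{\Lambda^{\dim V}V}$.*

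*Proof.* Clearly $Y_V(a)|_H\subset X_{\pi_V}(a)$. Extend $T\in X_{\pi_V}(a)$ by zero to $\mathcal H$. By Lemma 6.1, its components lie in $F(a)\vee U(G)$, the ultraweakly closed span of $F(a)U(G)$. Compressing to the invariant vectors shows that $T$ is an ultraweak limit of elements of $Y_V(a)|_H$.

Restriction to $H$ is normal on $Y_V(a)$. It is also isometric, since $\psi^*\psi\in F(a)^G$. So its range is ultraweakly closed, which proves the formula for the fields. For trivial $V$ this formula is Haag duality.

The directed union of the $F(a)$ is ultraweakly dense in $B(\mathcal H)$. By averaging, the $F(a)^G$ generate $U(G)'$. This gives both irreducibility statements.

Under the hypothesis of part 3, the maps $L(\psi)\xi\mapsto(\psi\otimes1)\xi$ identify $\pi_V^n$ with $\pi_{V^{\otimes n}}$, by (1), (2) and induction. Components of spacelike separated fields commute. So by (4) the symmetry permutes the factors of $V^{\otimes n}$. ∎

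### 6.2 The first example

Take $G=\mathbb T$, and let $V$ be the character for which
$$Y_V(a)=\{x\in F(a):\alpha_t(x)=e^{it}x\}.$$
Let $\nu$ be the probability measure on $\mathbb Z$ proportional to $2^j$ for $j\le0$ and to $1/j!$ for $j\ge0$. For $k\geq1$ put
$$\mu_k=(1-2^{-k})\delta_0+2^{-k}\nu .$$
Choose a self-adjoint $Q_k$ affiliated with $\mathcal R$ whose distribution under the trace is $\mu_k$.

Choose a dense sequence $(s_k)$ in $D$ and a point $s'\notin\bar D$. Besides the rotors, use one pair at each $(s_k,s')$, with $\mathbb T$ acting on $L^2(\mathcal R)$ by conjugation with $e^{itQ_k}$. Put $\gamma=\pi_V$.

*The object $\gamma$ is full and lies in $\mathcal B$.* If $a$ owns a rotor, $Y_V(a)$ contains a unitary. Otherwise $S_a\subset D$, and $a$ owns some $s_k$. Let $p_j$ be the spectral projections of $Q_k$ in that copy of $\mathcal R$. They are all nonzero, and $p_{j+1}\mathcal Rp_j\subset Y_V(a)$. As $\mathcal R$ is a factor, these fields have no common kernel.

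There is an integer $N$ with $\mu_k(j+1)\le N\mu_k(j)$ for all $j$. So we can choose partial isometries $v_{ij}\in p_{j+1}\mathcal Rp_j$ with $\sum_{i=1}^Nv_{ij}v_{ij}^*=p_{j+1}$. The $N$ fields $\psi_i=\sum_jv_{ij}$ satisfy $\sum\psi_i\psi_i^*=1$.

By Lemma 6.2, $\gamma\in\mathcal B$ is irreducible and of type $(+,1)$. It is full, so it belongs to $\mathcal B_{\rm fh}$.

*There is no finite coframe when $S_a\subset D$.* In this case $F(a)$ is a II$_1$ factor, with trace $\operatorname{tr}$. The action on it is $\operatorname{Ad}e^{itQ}$, where $Q$ is the sum of the independent variables $Q_k$ over the owned $s_k$. The sum converges by Borel–Cantelli.

Let $P_j$ be the spectral projections of $Q$. Then $\operatorname{tr}P_0\ge\prod_k(1-2^{-k})>0$. For every $t>0$, Fatou's lemma gives
$$\operatorname{tr}e^{tQ}\le\prod_k\Bigl(1+2^{-k}\sum_je^{tj}\nu(j)\Bigr)<\infty .\tag{8}$$

Suppose $\eta_1,\dots,\eta_m$ is a coframe. By Lemma 6.2 and faithfulness of restriction, we may regard the $\eta_i$ as elements of $Y_V(a)$ with $\sum\eta_i^*\eta_i=1$ in $F(a)$. They are contractions with $\eta_iP_j=P_{j+1}\eta_i$. Therefore
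$$\operatorname{tr}P_j=\sum_i\operatorname{tr}(\eta_iP_j\eta_i^*)\le m\operatorname{tr}P_{j+1}.$$
So $\operatorname{tr}P_j\ge m^{-j}\operatorname{tr}P_0$ for $j\ge0$, which contradicts (8) when $e^t>m$.

Thus $m_a(\gamma)=\infty$. By Theorem A, $\gamma$ has a conjugate in $\mathcal C$ but none in $\mathcal B$.

### 6.3 The second example

Take $G=U(2)$ and $V=\mathbb C^2$. Besides the rotors, use the extended block, with $S^3$ the unit sphere of $V$. Also place at each point of $\mathbb Q^3$ a site
$$h=\ell^2\otimes\bigoplus_{n\ge0}V^{\otimes n},$$
where $G$ acts trivially on $\ell^2$. Every region owns such a site. So every $\mathfrak A(a)$ contains a unital copy of $B(\ell^2)$ and is properly infinite. Put $\rho=\pi_V$.

*The object $\rho$ is DHR.* The representation $h\otimes V$ is the part of $h$ with $n\ge1$. Hence every $Y_V(a)$ contains a coisometry.

Every $Y_V(a)$ also contains an isometry. If $a$ owns a rotor, we saw this above. Otherwise $S_a\subset D$, and we use the map
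$$L^2(S^3)\to L^2(S^3)\otimes V,\qquad f\mapsto\bigl(v\mapsto f(v)v\bigr),$$
whose components lie in $L^\infty(S^3)$. So $n_a(\rho)=m_a(\rho)=1$. By Lemma 6.2, $\rho$ is irreducible and of type $(+,2)$.

*Its determinant is not full.* Choose $a$ with $\bar S_a\subset D$. Then $F(a)=L^\infty(S^3)\bar\otimes B(h_a)$, where $h_a$ is the tensor product of the sites owned by $a$. As a representation of $G$, $h_a$ is a direct sum of tensor powers of $V$.

The stabilizer of $(1,0)\in S^3$ is the circle $\operatorname{diag}(1,e^{it})$. All its weights on $h_a\otimes\Lambda^2V$ are at least $1$. By Frobenius reciprocity,
$$\bigl(L^2(S^3)\otimes h_a\otimes\Lambda^2V\bigr)^G=0 .$$
Every $\psi\in Y_{\Lambda^2V}(a)$ therefore kills $1\otimes\xi$ for all $\xi\in h_a^G$. Since $\psi$ commutes with $L^\infty(S^3)$, it kills $L^2(S^3)\otimes h_a^G$.

The projection onto this subspace is a nonzero element of $F(a)^G$, so its restriction to $H$ is nonzero. Thus $\det\rho$ is not full, and by Theorem A, $\rho$ has no conjugate.

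Finally, $\det\rho$ has scalar symmetry and is faithful on the quasilocal algebra. So $\rho$ has finite statistics in the sense of [R03, Definition 3.15], and it is doubly faithful because it is DHR. If it were homogeneous, it would belong to $\mathcal B_{\rm fh}$ by [R03, Proposition 3.19], and its determinant would be full. Hence it is not homogeneous. ∎
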